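\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tPhi}{\tilde{\Phi}}
\newcommand{\blam}{\boldsymbol{\lambda}}

\begin{document}

\title{An elementary evaluation of character sums\\ for finite unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For odd $q$, Thiem and Vinroot found the value of the sum of the irreducible characters of $\U(n,\FF_{q^2})$ on every conjugacy class, using Deligne-Lusztig induction and Hall-Littlewood functions. We prove their formula without symmetric functions and without constructing any irreducible character of the unitary group. A parity argument with Brauer's induction theorem turns the sum into a counting problem, the Lang-Steinberg theorem makes this problem linear, and a Jordan basis solves it. The same count gives their formula for the permutation character of $\U(2n,\FF_{q^2})$ on the cosets of $\Sp(2n,\FF_q)$.
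\end{abstract}

\section{Introduction}
{\renewcommand{\thefootnote}{}\footnotetext{MSC 2020: 20C33 (15A63, 20G40)}\footnotetext{Keywords: finite unitary group, character sums, Brauer induction, bilinear forms}}

Sums of irreducible characters often count the solutions of an equation in a group. If $\iota$ is the transpose inverse automorphism, then the sum of the irreducible characters of $\GL(n,\FF_q)$ at $g$ is the number of solutions of $h\,\iota(h)=g$, as Gow \cite{gow83} first showed for odd $q$. Fulman and Guralnick \cite{FG} found a product formula for this number from Klyachko's model and two Hall-Littlewood identities. Thiem and Vinroot \cite{TV} then evaluated the character sum of $\U(n,\FF_{q^2})$ for odd $q$. Their proof uses the same identities, the values of the Gelfand-Graev character, Wall's description of the symplectic conjugacy classes, and a Deligne-Lusztig model which rests on the characteristic map \cite{TVmap} and on a theorem of Henderson \cite{hender}.

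Our aim is an elementary proof of the theorem of Thiem and Vinroot, for all $n$ and all odd prime powers $q$. It has three steps.
\begin{enumerate}
\item The character sum of $\U(n,\FF_{q^2})$ counts the solutions of $h\,\iota(h)=g$.
\item The Jordan type of $h\,\iota(h)$ has the same distribution on $\U(n,\FF_{q^2})$ as on $\GL(n,\FF_q)$.
\item The solutions in $\GL(n,\FF_q)$ correspond to the nondegenerate members of a vector space of bilinear forms, and these can be counted directly.
\end{enumerate}
The conclusions of the three steps are known, by \cite{TVmap}, \cite{GV} and \cite{FG} respectively. Quoting them would leave the difficulty where it was: in \cite{TVmap} the first is deduced from the degrees of all the irreducible characters, and in \cite{FG} the general case of the third comes from the model and identities mentioned above. What we contribute is a short direct proof of each of these two. The second step is an argument of Gow and Vinroot, which we repeat. Besides textbook facts, notably the theorems of Brauer and Lang-Steinberg, we assume only the list of conjugacy classes and centralizer orders in terms of which the formula is stated.

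Several ideas in the proofs are borrowed. Settling reality questions for classical groups by an induction theorem at the prime $2$ is a method of Gow \cite{gow83, gow85}, also used in \cite{vinroot}. The subgroups to which we apply it are modelled on the Sylow $2$-subgroups of Carter and Fong \cite{CF}, and our involution of a cyclic space is the usual device for factoring isometries, as in \cite{won}. The matrices which detect nondegeneracy in the third step go back to Wall \cite{wall} and Riehm \cite{riehm}. Fulman and Guralnick also give a second approach through bilinear forms, which recovers their count for some $g$, and they note that it is hard to use for unipotent $g$. We avoid that difficulty by counting the forms without sorting them into equivalence classes.

Section \ref{classes} fixes notation and compares the two groups. Sections \ref{real} and \ref{forms}, which are independent of each other, carry out the first and third steps. In Section \ref{sums}, Theorems \ref{perm} and \ref{main} give the values of
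$$\Ind_{\Sp(2n,\FF_q)}^{\U(2n,\FF_{q^2})}(\mathbf{1})\qquad\text{and}\qquad\sum_{\chi\in\Irr(\U(n,\FF_{q^2}))}\chi$$
on every class, together with the corresponding probabilities.

\section{The groups and their Jordan types}\label{classes}

This section recalls the conjugacy classes of the two groups, defines the denominator in the main formulas, and proves the second step. Throughout, $q$ is a power of an odd prime.

\subsection{Types and centralizers}

Let $\bar G_n=\GL(n,\bar\FF_q)$, let $F$ raise the entries of a matrix or vector to the $q$th power, and put $\iota(g)=(g^T)^{-1}$ and $\sigma=F\iota=\iota F$. The fixed points of $F$ and $\sigma$ in $\bar G_n$ are
$$G_n=\GL(n,\FF_q)\qquad\text{and}\qquad U_n=\U(n,\FF_{q^2}).$$
For a partition $\mu$, let $m_i(\mu)$ be the multiplicity of the part $i$, let $o(\mu)$ be the number of odd parts, and let $n(\mu)=\sum_j(j-1)\mu_j$. The \emph{type} of $g\in\bar G_n$ is the family $\blam=(\blam^{(\alpha)})_{\alpha\in\bar\FF_q^\times}$, where the partition $\blam^{(\alpha)}$ lists the sizes of the Jordan blocks with eigenvalue $\alpha$. If $\blam$ is constant on a set $s$, we write $\blam^{(s)}$ for its value there. Put
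$$c(\blam)=\sum_\alpha\sum_{a,b}\min\bigl(\blam^{(\alpha)}_a,\blam^{(\alpha)}_b\bigr)=\sum_\alpha\bigl(|\blam^{(\alpha)}|+2n(\blam^{(\alpha)})\bigr),\qquad \varphi_m(y)=\prod_{j=1}^m(1-y^j).$$

Let $\Phi$ and $\tPhi_2$ be the sets of orbits on $\bar\FF_q^\times$ of $\alpha\mapsto\alpha^q$ and of $\alpha\mapsto\alpha^{-q}$. Taking types is a bijection from the conjugacy classes of $G_n$ (respectively $U_n$) to the types of size $n$ which are constant on each member of $\Phi$ (respectively $\tPhi_2$). The centralizer orders are
\begin{align}
|C_{G_n}(g)|&=q^{c(\blam)}\prod_{r\in\Phi}\prod_i\varphi_{m_i(\blam^{(r)})}\bigl(q^{-|r|}\bigr),\label{centG}\\
a_{\blam}=|C_{U_n}(g)|&=q^{c(\blam)}\prod_{s\in\tPhi_2}\prod_i\varphi_{m_i(\blam^{(s)})}\bigl((-q)^{-|s|}\bigr).\label{centU}
\end{align}
See \cite[IV.2]{Mac} for $G_n$, and \cite{ennola, wall} for $U_n$.

\subsection{Self-dual types}

Call $\blam$ \emph{self-dual} if $\blam^{(\alpha)}=\blam^{(\alpha^{-1})}=\blam^{(\alpha^q)}$ for all $\alpha$. Such a type occurs in both $G_n$ and $U_n$. A type of $U_n$ is self-dual exactly when $\blam^{(s)}=\blam^{(s^*)}$ for all $s\in\tPhi_2$, where $s^*=\{\alpha^{-1}\mid\alpha\in s\}$.

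Let $\Omega$ be the set of orbits on $\bar\FF_q^\times\setminus\{\pm1\}$ of the group generated by $\alpha\mapsto\alpha^q$ and $\alpha\mapsto\alpha^{-1}$. For $\alpha\in O\in\Omega$, let $d=d_O$ be the least positive integer such that $\alpha^{q^d}=\alpha^{\eta}$ for a sign $\eta=\eta_O$. If $\eta=1$, then $O$ is the union of two members of $\Phi$ of size $d$. If $\eta=-1$, it is a single member of size $2d$. For self-dual $\blam$, define
\begin{multline}\label{Bdef}
B(\blam)=q^{(c(\blam)+o(\blam^{(1)})+o(\blam^{(-1)}))/2}\\
\cdot\prod_i\Bigl(\prod_{\alpha=\pm1}\varphi_{\lfloor m_i(\blam^{(\alpha)})/2\rfloor}(q^{-2})\prod_{O\in\Omega}\varphi_{m_i(\blam^{(O)})}(\eta_Oq^{-d_O})\Bigr).
\end{multline}

\noindent{\bf Remark.} This is the product $\prod_{s\in\tPhi_2}B(s,\blam^{(s)})$ of \cite{TV}, with $s$ and $s^*$ grouped together. The factors for $s=\pm1$ are the same. For $s\subseteq O\in\Omega$ and $m_i=m_i(\mu)$, the definition there is
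$$B(s,\mu)=q^{|s|(|\mu|/2+n(\mu)-\sum_i m_i^2/2)}\prod_iA(s,\mu,i),$$
where the four cases defining $A(s,\mu,i)$ are, in order, those in which $(\eta,(-1)^d)$ is $(-1,-1)$, $(1,1)$, $(-1,1)$, $(1,-1)$. In the first two $s\neq s^*$ and $|s|=d$, and in the last two $s=O$. In each case $\prod_{s\subseteq O}A(s,\mu,i)$ is $|\GL(m_i,\FF_{q^d})|$ if $\eta=1$ and $|\U(m_i,\FF_{q^{2d}})|$ if $\eta=-1$. This order equals $q^{dm_i^2}\varphi_{m_i}(\eta q^{-d})$, which gives (\ref{Bdef}).

\subsection{Passing between the two groups}

The following argument is that of Gow and Vinroot \cite[Section 2]{GV}, and is an instance of Shintani descent.

\begin{lemma}[Gow, Vinroot]\label{lang}
The type of $h\,\iota(h)$ has the same distribution for uniformly random $h\in U_n$ as for uniformly random $h\in G_n$. It is always self-dual.
\end{lemma}
\begin{proof}
For $x\in\bar G_n$, put $h=x^{-1}F(x)$ and $y=x\,\sigma(x)^{-1}$. By the Lang-Steinberg theorem \cite[Theorem 10.1]{steinberg}, the maps $x\mapsto h$ and $x\mapsto y$ are onto $\bar G_n$. Their fibers are the cosets $G_nx$ and $xU_n$. Since $F$ and $\sigma$ commute, the equation $\sigma(h)=h$ is a rearrangement of $F(y)=y$. So if $x$ is uniform on the finite set of solutions of this equation, then $h$ is uniform on $U_n$ and $y$ is uniform on $G_n$. For such $x$,
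$$h\,\iota(h)=hF(h)=x^{-1}F^2(x)\qquad\text{and}\qquad y\,\iota(y)=y\,\sigma(y)=xF^2(x)^{-1},$$
so each of these elements is conjugate in $\bar G_n$ to the inverse of the other. Finally, $y\,\iota(y)\in G_n$ preserves the nondegenerate form $v^Ty^{-1}w$, so it is conjugate to its own inverse.
\end{proof}

\section{Real structures and Frobenius-Schur indicators}\label{real}

This section shows that the character sum of $U_n$ counts the solutions of $h\,\iota(h)=g$. We check the relevant reality property on some simple subgroups, and then pass to $U_n$ by Brauer induction.

\subsection{Real structures}

Let $H$ be a finite group with an automorphism $\tau$ such that $\tau^2=1$. A complex representation $(\rho,W)$ is \emph{$\tau$-real} if there is a conjugate-linear map $J$ on $W$ with
$$J^2=1\qquad\text{and}\qquad J\rho(h)J^{-1}=\rho(\tau(h))\quad\text{for all $h\in H$}.$$
Equivalently, $\rho(\tau(h))=\overline{\rho(h)}$ in some basis. Call $H$ \emph{$\tau$-real} if all its irreducible representations, and hence all its representations, are $\tau$-real.

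If an irreducible $\rho$ with character $\chi$ is $\tau$-real, then its twisted Frobenius-Schur indicator $|H|^{-1}\sum_h\chi(h\,\tau(h))$ is $1$ \cite{KM}. Indeed, the matrix $\sum_h\overline{\rho(h)}^T\rho(h)$ is real, so a real change of basis makes $\rho$ unitary, and then Schur orthogonality applies to $\chi(h\,\tau(h))=\sum_{i,j}\rho_{ij}(h)\overline{\rho_{ji}(h)}$. Expanding the right side below in irreducible characters, we get
\begin{equation}\label{FS}
\sum_{\chi\in\Irr(H)}\chi(g)=\bigl|\{h\in H\mid h\,\tau(h)=g\}\bigr|\qquad\text{if $H$ is $\tau$-real.}
\end{equation}

\begin{lemma}\label{closure}\hfill
\begin{enumerate}
\item[(a)] Let $H=A\langle w\rangle$, where $A$ is abelian and normal and $w^2=1$. If $\tau$ inverts $A$ and fixes $w$, then $H$ is $\tau$-real.
\item[(b)] A direct product of $\tau$-real groups is $\tau$-real. If $H$ is $\tau$-real, then so is $H\wr S_k$, where $\tau$ acts on each copy of $H$ and fixes $S_k$ pointwise.
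\end{enumerate}
\end{lemma}
\begin{proof}
Being $\tau$-real is preserved by tensor products. It is also preserved by induction from $\tau$-stable subgroups, by means of $h\otimes v\mapsto\tau(h)\otimes Jv$.

In (a), every linear character $\psi$ of $A$ or of $H$ satisfies $\psi\circ\tau=\bar\psi$, and every irreducible character of $H$ is linear or induced from $A$. In (b), the irreducible representations of a direct product are tensor products. Those of $H\wr S_k$ are induced from representations $\bigotimes_j(W_j^{\otimes k_j}\otimes M_j)$ of subgroups $\prod_jH\wr S_{k_j}$, where $W_j$ and $M_j$ are irreducible representations of $H$ and $S_{k_j}$ \cite[Chapter 4]{JK}. Each $M_j$ is defined over $\RR$, and $J^{\otimes k_j}$ commutes with permutations of the factors of $W_j^{\otimes k_j}$.
\end{proof}

\subsection{Subgroups of centralizers}

Let $V$ be a nondegenerate Hermitian space over $K=\FF_{q^2}$. A \emph{conjugation} of $V$ is an involution $t$, semilinear with respect to $a\mapsto a^q$, such that $(tv,tw)=(w,v)$. Call a subgroup of $\U(V)$ \emph{good} if, for some conjugation $t$ normalizing it, it is $\tau$-real for $\tau(h)=tht$.

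\begin{lemma}\label{good}
For every $x\in\U(V)$, the centralizer $C$ of $x$ in $\U(V)$ has a good subgroup of odd index which contains $x$.
\end{lemma}
\begin{proof}
Write $a\sim b$ if the highest powers of $2$ dividing $a$ and $b$ are equal, and put $\pi_m(Q)=\prod_{j=1}^m(Q^j-1)$. If $x$ has type $\blam$, then (\ref{centU}) gives
$$|C|\sim\prod_{s\in\tPhi_2}\prod_i\pi_{m_i(\blam^{(s)})}\bigl((-q)^{|s|}\bigr).$$
By the list of conjugacy classes, $(V,x)$ is an orthogonal sum of pieces, one for each pair $(s,i)$. The piece for $(s,i)$ is an orthogonal sum of $m=m_i(\blam^{(s)})$ copies of a pair $(V_1,x_1)$ which has one Jordan block of size $i$ for each $\alpha\in s$. Taking direct products, we may assume that there is only one piece. Put $Q=(-q)^{|s|}$. We need a good subgroup $H_m\leq C$ with $x\in H_m$ and $|H_m|\sim\pi_m(Q)$.

Suppose that $m=1$. Then $x_1$ is cyclic, so $V_1=Rv$ for some $v$, where the commutative algebra $R=K[x_1]$ is the full commutant of $x_1$. Since $x_1^*=x_1^{-1}$, the algebra $R$ is stable under the adjoint map $r\mapsto r^*$. The map $r\mapsto rv$ is bijective, so we may define $t_1(rv)=r^*v$. This is a conjugation, because $(r_1^*v,r_2^*v)=(r_2v,r_1v)$ by commutativity, and it satisfies $t_1rt_1=r^*$. Thus $t_1$ inverts the abelian group $H_1=C=R\cap\U(V_1)$, which is good by Lemma \ref{closure}(a).

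Suppose that $m=2$. If $Q\equiv1\pmod4$, then $\pi_2(Q)\sim2(Q-1)^2$, and we take $H_2=H_1\wr S_2$. If $Q\equiv3\pmod4$, then $|s|$ is odd, and
$$\pi_2(Q)\sim2(q^{2|s|}-1)\sim2(q^2-1).$$
In this case write $V=V_1\otimes K^2$ and $x=x_1\otimes1$, and choose a hyperbolic basis of the Hermitian plane $K^2$. The group $T=\{\mathrm{diag}(a,a^{-q})\mid a\in K^\times\}$ and the interchange $w$ of the two coordinates are unitary, and $w$ normalizes $T$. The conjugation $t'(y_1,y_2)=(y_2^q,y_1^q)$ inverts $T$ and commutes with $w$. By Lemma \ref{closure}(a), applied with $t_1\otimes t'$, the subgroup $H_2=(H_1\otimes T)\langle1\otimes w\rangle$ of $C$ is good. It contains $x$, and it has odd index because it contains a copy of $T\langle w\rangle$, of order $2(q^2-1)$.

In general, take $H_{2k}=H_2\wr S_k$ and $H_{2k+1}=H_{2k}\times H_1$, with the conjugations acting summand by summand. These groups contain and centralize $x$, and they are good by Lemma \ref{closure}(b). Since $Q$ is odd, we have $Q^{2j-1}-1\sim Q-1$ and $Q^{2j}-1\sim j(Q^2-1)$. Hence
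$$\pi_{2k}(Q)\sim k!\,\pi_2(Q)^k\sim|H_{2k}|\qquad\text{and}\qquad\pi_{2k+1}(Q)\sim\pi_{2k}(Q)\pi_1(Q)\sim|H_{2k+1}|,$$
as required.
\end{proof}

\subsection{The parity argument}

A group is \emph{$2$-elementary} if it has the form $\langle x\rangle\times P$, where $x$ has odd order and $P$ is a $2$-group. We use Brauer's theorem in the following form \cite[Section 10.2, Theorem 18]{serre}: every character of a finite group has an odd multiple which is an integer combination of characters induced from $2$-elementary subgroups.

\begin{theorem}\label{indicator}
The group $U_n$ is $\iota$-real. Consequently, for all $g\in U_n$,
$$\sum_{\chi\in\Irr(U_n)}\chi(g)=\bigl|\{h\in U_n\mid h\,\iota(h)=g\}\bigr|.$$
\end{theorem}
\begin{proof}
The map $t_0=F$ is a conjugation of $K^n$ which induces $\iota$ on $U_n$. Every conjugation has the form $t=ht_0$, where $h\in U_n$ and $h\,\iota(h)=t^2=1$, and then $tgt=h\,\iota(g)h^{-1}$.

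Let $(\rho,W)$ be an irreducible representation with character $\chi$. By Lemma \ref{good}, each $x\in U_n$ lies in a good subgroup, and for its conjugation $t$ we get $\chi(\iota(x))=\chi(txt)=\overline{\chi(x)}$. So there is an invertible conjugate-linear map $J$ on $W$ with $J\rho(g)J^{-1}=\rho(\iota(g))$ for all $g$. By Schur's lemma $J^2$ is a scalar, which is real since it commutes with $J$. After rescaling, $J^2=\pm1$. Suppose that $J^2=-1$.

Let $H$ be a good subgroup with conjugation $t=ht_0$. Then $J_t=\rho(h)J$ satisfies $J_t\rho(g)J_t^{-1}=\rho(tgt)$ and $J_t^2=\rho(h\,\iota(h))J^2=-1$. Any representation $M$ of $H$ has a real structure $J_M$ for the same automorphism, and $f\mapsto J_tfJ_M$ is a conjugate-linear map on $\Hom_H(M,W)$ with square $-1$. This space is therefore quaternionic, and has even complex dimension. In other words, $\chi$ has even multiplicity in every character induced from a good subgroup.

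By Lemma \ref{good} and Sylow's theorem in the centralizer of $x$, every $2$-elementary subgroup $\langle x\rangle\times P$ is conjugate into a good subgroup. So $\chi$ has even multiplicity in every character induced from a $2$-elementary subgroup. By Brauer's theorem it then has even multiplicity in an odd multiple of itself, which is absurd. Thus $J^2=1$, and (\ref{FS}) applies.
\end{proof}

\section{Invariant bilinear forms}\label{forms}

This section solves the counting problem in $G_n$. We need the proportions of invertible matrices in the following spaces of $m\times m$ matrices:
\begin{equation}\label{proportions}
\begin{array}{ll}
\text{all matrices over $\FF_{q^d}$:}&\varphi_m(q^{-d}),\\[2pt]
\text{Hermitian over $\FF_{q^{2d}}$:}&\varphi_m(q^{-2d})/\varphi_m(-q^{-d}),\\[2pt]
\text{symmetric over $\FF_q$:}&\varphi_m(q^{-1})/\varphi_{\lfloor m/2\rfloor}(q^{-2}),\\[2pt]
\text{skew-symmetric over $\FF_q$, $m$ even:}&\varphi_m(q^{-1})/\varphi_{m/2}(q^{-2}).
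\end{array}
\end{equation}
These are read off from the orders of the classical groups, since the nondegenerate Hermitian, symmetric and alternating forms make up one, two and one orbits of the general linear group. A skew-symmetric matrix of odd size is singular.

Both parts of the next result are known. Part (a) follows from \cite{wall}, and part (b) is the formula of Fulman and Guralnick \cite{FG} for odd $q$.

\begin{theorem}\label{count}
Let $g\in G_n$ have self-dual type $\blam$.
\begin{enumerate}
\item[(a)] The number of nondegenerate $g$-invariant alternating forms on $\FF_q^n$ is $|C_{G_n}(g)|/B(\blam)$ if all odd parts of $\blam^{(1)}$ and of $\blam^{(-1)}$ have even multiplicity, and is $0$ otherwise.
\item[(b)] The number of $h\in G_n$ with $h\,\iota(h)=g$ is $q^{o(\blam^{(1)})}|C_{G_n}(g)|/B(\blam)$ if all even parts of $\blam^{(1)}$ and all odd parts of $\blam^{(-1)}$ have even multiplicity, and is $0$ otherwise.
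\end{enumerate}
\end{theorem}
\begin{proof}
Let $g=g_0u$ be the Jordan decomposition, with $u$ unipotent. Both factors are powers of $g$, and $1+u$ is invertible since $q$ is odd. We claim that in both parts we are counting the nondegenerate $g$-invariant bilinear forms $\beta$ on $\FF_q^n$ such that
\begin{equation}\label{twist}
\beta(w,v)=\beta(v,zw),\qquad\text{where $z=-1$ in (a) and $z=g_0$ in (b).}
\end{equation}
This is clear in (a). In (b), put $\gamma(v,w)=v^Th^{-1}w$. The equation $h\,\iota(h)=g$ says that $\gamma(w,v)=\gamma(v,gw)$, and applying this twice shows that $\gamma$ is $g$-invariant. The substitution $\beta(v,w)=\gamma(v,(1+u)w)$ permutes the nondegenerate invariant forms, and since $(1+u)g_0=(1+u^{-1})g$, it gives
$$\beta(w,v)-\beta(v,g_0w)=\gamma(w,(1+u)v)-\gamma((1+u)v,gw).$$
This proves the claim. We now count all invariant solutions of (\ref{twist}), and then find the proportion which are nondegenerate.

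\medskip\noindent\emph{Coordinates.} Extend scalars to $V=\bar\FF_q^n$, and let $e=(u-1)(u+1)^{-1}$. A form $\beta$ is $g$-invariant if and only if it is $g_0$-invariant and $\beta(ev,w)=-\beta(v,ew)$. On the $\alpha$-eigenspace of $g_0$, the map $e$ is nilpotent of type $\blam^{(\alpha)}$, and $z$ acts by a scalar $z(\alpha)$. Choose a Jordan basis
$$e^jv_a\quad(0\leq j<l_a),\qquad\text{where}\quad g_0v_a=\alpha_av_a\quad\text{and}\quad e^{l_a}v_a=0.$$
We make this choice over $\FF_q(\alpha)$ for one $\alpha$ in each member of $\Phi$, and transport it, with its ordering, by powers of $F$. Then $F$ permutes the $v_a$, say $F(v_a)=v_{a'}$.

For an invariant form $\beta$, put $x_{ab}^j=\beta(v_a,e^jv_b)$, so that $\beta(e^iv_a,e^jv_b)=(-1)^ix_{ab}^{i+j}$. We have $x_{ab}^j=0$ unless $\alpha_a\alpha_b=1$ and $j<\min(l_a,l_b)$, and any values of the remaining coordinates define an invariant form. Since $\blam$ is self-dual, there are $c(\blam)$ such coordinates. Condition (\ref{twist}), and the condition that $\beta$ be defined over $\FF_q$, become respectively
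\begin{equation}\label{relations}
x_{ba}^j=(-1)^jz(\alpha_b)\,x_{ab}^j\qquad\text{and}\qquad x_{a'b'}^j=(x_{ab}^j)^q.
\end{equation}
As $z(\alpha)z(\alpha^{-1})=1$, the first relation leaves half of the coordinates with $a\neq b$ free. If $a=b$, then $\alpha_a=\pm1$, and $x_{aa}^j$ is free when $(-1)^j=z(\alpha_a)$ and zero otherwise. This leaves $l_a/2$ values of $j$ if $l_a$ is even, and $(l_a+z(\alpha_a))/2$ if $l_a$ is odd. Since $z(-1)=-1$, the invariant solutions of (\ref{twist}) form a space of dimension
$$D=\tfrac12\bigl(c(\blam)+z(1)\,o(\blam^{(1)})-o(\blam^{(-1)})\bigr).$$
This space is defined over $\FF_q$, so it contains $q^D$ forms on $\FF_q^n$.

\medskip\noindent\emph{Nondegeneracy.} The right radical of $\beta$ is $e$-stable, so if it is nonzero then it contains a nonzero vector of $\ker e$. Now $\ker e$ has the basis $e^{l_b-1}v_b$, and $\beta(eV,\ker e)=0$. Hence $\beta$ is nondegenerate if and only if the square matrix $(x_{ab}^{l_b-1})_{a,b}$ is invertible. The entries of this matrix vanish when $l_a<l_b$, so it is block triangular. It is therefore invertible if and only if all the square matrices
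$$X_{\alpha,i}=(x_{ab}^{i-1}),\qquad\text{where}\quad l_a=l_b=i,\quad\alpha_a=\alpha^{-1},\quad\alpha_b=\alpha,$$
are invertible. The only relations in (\ref{relations}) which involve their entries are
$$X_{\alpha^{-1},i}^T=\theta X_{\alpha,i}\qquad\text{and}\qquad X_{\alpha^q,i}=F(X_{\alpha,i}),\qquad\text{where}\quad\theta=(-1)^{i-1}z(\alpha).$$
So let $\alpha$ run over $1$, $-1$, and one element of each $O\in\Omega$. The corresponding matrices $X_{\alpha,i}$ determine the others, and it is enough that these be invertible. If $\beta$ is chosen uniformly from the $q^D$ forms, they are independent, and each is uniform in one of the following spaces. Write $m=m_i(\blam^{(\alpha)})$.
\begin{itemize}
\item If $\alpha\in O$ and $\eta_O=1$, then $X_{\alpha,i}$ is an arbitrary matrix over $\FF_{q^d}$. The pair $(O,i)$ contributes $\varphi_m(q^{-d})^2$ to (\ref{centG}).
\item If $\alpha\in O$ and $\eta_O=-1$, then $X=X_{\alpha,i}$ is an arbitrary matrix over $\FF_{q^{2d}}$ with $F^d(X)^T=\theta X$. Since $\theta^{q^d+1}=1$, we can write $\theta=\xi^{1-q^d}$ with $\xi\in\FF_{q^{2d}}^\times$, and the condition says that $\xi X$ is Hermitian. The pair $(O,i)$ contributes $\varphi_m(q^{-2d})$ to (\ref{centG}).
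\item If $\alpha=\pm1$, then $X_{\alpha,i}$ is an arbitrary symmetric or skew-symmetric matrix over $\FF_q$, according as $\theta=1$ or $\theta=-1$. The pair $(\alpha,i)$ contributes $\varphi_m(q^{-1})$ to (\ref{centG}).
\end{itemize}
Thus a nondegenerate solution exists exactly when $m$ is even whenever $\alpha=\pm1$ and $z(\alpha)=(-1)^i$. These are the stated conditions. Suppose that they hold. In the three cases, the proportion (\ref{proportions}) divided by the contribution to (\ref{centG}) is
$$1/\varphi_m(q^{-d}),\qquad1/\varphi_m(-q^{-d}),\qquad1/\varphi_{\lfloor m/2\rfloor}(q^{-2}).$$
So the number of nondegenerate solutions, divided by $|C_{G_n}(g)|$, equals $q^{D-c(\blam)}$ divided by the product over $i$ in (\ref{Bdef}). This is $1/B(\blam)$ in (a), where $z(1)=-1$, and $q^{o(\blam^{(1)})}/B(\blam)$ in (b), where $z(1)=1$.
\end{proof}

\section{Character sums and probabilities}\label{sums}

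We now assemble the two main results of \cite{TV}. Recall that $a_{\blam}$ is given by (\ref{centU}), and that $B(\blam)=\prod_{s\in\tPhi_2}B(s,\blam^{(s)})$ is given by (\ref{Bdef}).

\subsection{The permutation character}

As in \cite{TV}, let $Sp_{2n}\leq U_{2n}$ be a $\bar G_{2n}$-conjugate of $\Sp(2n,\FF_q)$.

\begin{theorem}[Thiem, Vinroot]\label{perm}
Let $q$ be odd, and let $g\in U_{2n}$ have type $\blam$. If $\blam$ is self-dual and all odd parts of $\blam^{(1)}$ and of $\blam^{(-1)}$ have even multiplicity, then
$$\Ind_{Sp_{2n}}^{U_{2n}}(\mathbf{1})(g)=\frac{a_{\blam}}{B(\blam)}.$$
Otherwise the value is $0$.
\end{theorem}
\begin{proof}
By the formula for an induced character, the value is $a_{\blam}p$, where $p$ is the proportion of elements of $\Sp(2n,\FF_q)$ of type $\blam$. We have $p=0$ unless $\blam$ is self-dual. If it is, choose $g'\in G_{2n}$ of type $\blam$. By the same formula in $G_{2n}$, the number of nondegenerate alternating forms fixed by $g'$ is $|C_{G_{2n}}(g')|\,p$. Now apply Theorem \ref{count}(a).
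\end{proof}

\subsection{The sum of all irreducible characters}

\begin{theorem}[Thiem, Vinroot]\label{main}
Let $q$ be odd, and let $g\in U_n$ have type $\blam$. Consider the conditions
\begin{enumerate}
\item[$\mathrm{(i)}$] $\blam^{(s)}=\blam^{(s^*)}$ for all $s\in\tPhi_2$;
\item[$\mathrm{(ii)}$] $m_i(\blam^{(-1)})$ is even for all odd $i$;
\item[$\mathrm{(iii)}$] $m_i(\blam^{(1)})$ is even for all even $i$.
\end{enumerate}
When all three hold,
$$\sum_{\chi\in\Irr(U_n)}\chi(g)=\frac{a_{\blam}\,q^{o(\blam^{(1)})}}{B(\blam)},$$
and otherwise the sum is $0$.
\end{theorem}
\begin{proof}
The class of $g$ has $|U_n|/a_{\blam}$ elements. So by Theorem \ref{indicator} the sum is $a_{\blam}p$, where $p$ is the probability that $h\,\iota(h)$ has type $\blam$ for uniformly random $h\in U_n$. By Lemma \ref{lang}, we have $p=0$ unless (i) holds. If (i) holds, choose $g'\in G_n$ of type $\blam$. The same lemma gives
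$$p=\frac{\bigl|\{h\in G_n\mid h\,\iota(h)=g'\}\bigr|}{|C_{G_n}(g')|},$$
and Theorem \ref{count}(b) completes the proof.
\end{proof}

\subsection{Probabilities}

The two proofs above have already produced the probabilistic statements of \cite{TV}.

\begin{corollary}
Let $q$ be odd. Under the conditions of Theorem \ref{perm}, a uniformly random element of $\Sp(2n,\FF_q)$ has type $\blam$ with probability $1/B(\blam)$. Under the conditions of Theorem \ref{main}, and for uniformly random $h\in U_n$, the element $h\,\iota(h)$ has type $\blam$ with probability $q^{o(\blam^{(1)})}/B(\blam)$. In each case no other type occurs.
\end{corollary}

\end{document}
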